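# Large deviations of energy and work in a periodically forced, thermostatted chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a pinned harmonic chain with random velocity flips, attached to a Langevin bath at one end and driven by a periodic force at the other. In the diffusive scaling we find the exponential cost of a prescribed evolution of the energy profile and of the work. For every regular evolution, however far from the heat equation, the cost is the action of macroscopic fluctuation theory plus an explicit boundary term due to the force. The upper bound holds for all evolutions without atoms. The initial configurations may be deterministic, and no entropy or moment bound is assumed.

## 1. Introduction

A hydrodynamic limit describes the typical evolution of a large system. Macroscopic fluctuation theory (MFT) [3] predicts the probability of the atypical ones. It is a theorem for a number of stochastic lattice gases, beginning with [10], but we know of no published proof for a chain of interacting oscillators.

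We study this question for the model of Komorowski, Lebowitz and Olla [11, 12]. They showed that the expected energy profile follows the heat equation with a conductivity $\kappa$, and that the force supplies a mean power $\mathbb W$. We prove that the energy follows a regular profile $\rho(t,u)$, while the work follows a function $w_t$, with probability $e^{-nI+o(n)}$, where

$$
I=\int_0^{t_*}\!\!\int_0^1\frac{(\mathsf j-\kappa\,\partial_u\rho)^2}{4\kappa\rho^2}\,du\,dt+\int_0^{t_*}\frac{(\dot w_t-\mathbb W)^2}{4\mathbb W\,\rho(t,1)}\,dt. \tag{1.1}
$$

Here $\mathsf j$ is the current towards the bath, so that $\partial_t\rho=\partial_u\mathsf j$ and $\mathsf j(t,1)=\dot w_t$. The first term is the MFT action. The second says that the deterministic force acts as a noisy source, whose variance is proportional to the temperature at the forced end.

The first term was derived non-rigorously for the Kipnis–Marchioro–Presutti model in [4], and MFT was applied heuristically to the velocity flip chain in [2]. For that chain, a law of large numbers was obtained only recently [13], on the ring and under a fourth moment assumption. Stationary large deviations are known for an exactly solvable model of the same class [6]. In dimension $d\ge2$ the mobility $\rho^2$ produces pathological large deviations [9].

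There are three difficulties. The noise only changes signs of velocities. The action involves squares of energies, which entropy does not control. The force couples to the energy at a single site.

Our main tool is a Liouville theorem for quadratic and quartic observables. It yields local equilibrium as an identity between polynomials, valid at all energies. The form of this identity comes from Varadhan's non-gradient method [15], and the use of noise and Hamiltonian flow together to identify Gibbs states comes from [8]. We combine it with an $H_{-1}$ estimate, in the spirit of [7, 1], and with the changes of measure of [10].

The result is a local large deviation principle. We do not prove exponential tightness, and we do not treat evolutions in which a macroscopic amount of energy concentrates at a point.

### 1.1. Structure of the article

Section 2 describes the model and states the results. Section 3 contains the fluctuation-dissipation relations and the statement of local equilibrium. Section 4 bounds the energies under an arbitrary change of measure. The upper and lower bounds are proved in Sections 5 and 6, and local equilibrium in the Appendix.

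## 2. Description of the model

The configuration is $(q_x,p_x)_{x=0,\dots,n}$. Put $r_x=q_x-q_{x-1}$ and $r_0=r_{n+1}=0$. With $\omega_0>0$ and $\Delta$ the Neumann laplacian, let

$$
\mathcal E_x=\tfrac12p_x^2+\tfrac12\omega_0^2q_x^2+\tfrac14(r_x^2+r_{x+1}^2),\qquad f_x=(\omega_0^2-\Delta)q_x .
$$

We divide the energy of a bond equally between its ends, which does not affect the macroscopic profile. The generator is

$$
\mathcal G=\mathcal A+\gamma\sum_{x=1}^n(R_x-1)+2\gamma\big(T_-\partial_{p_0}^2-p_0\partial_{p_0}\big)+\frac{\mathcal F(t)}{\sqrt n}\,\partial_{p_n},
\qquad \mathcal A=\sum_x(p_x\partial_{q_x}-f_x\partial_{p_x}).
$$

Here $\gamma,T_->0$, and $R_x$ reverses the sign of $p_x$. The force $\mathcal F(t)=\sum_{k\neq0}\hat{\mathcal F}_ke^{i\varpi_kt}$, with $\varpi_k=2\pi k/\theta$, is real and nonzero, and $\sum|\hat{\mathcal F}_k|<\infty$.

We write $\mathbb P_n$ for the law of the process started from a given deterministic configuration. The energy profile and the work are

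$$
\pi^n_t=\frac1n\sum_x\mathcal E_x(n^2t)\,\delta_{x/n},\qquad w^n_t=n^{-3/2}\int_0^{n^2t}\mathcal F(s)p_n(s)\,ds,\qquad t\le t_*.
$$

Both are continuous in $t$, because flips preserve each $\mathcal E_x$. From now on time is macroscopic.

### 2.1. Summary of results concerning the mean profile

Set

$$
D=\frac{2}{2+\omega_0^2+\omega_0\sqrt{\omega_0^2+4}},\qquad \kappa=\frac D{4\gamma},
$$

$$
\mathbb W=\sum_k\int_0^1\frac{4\gamma\varpi_k^2|\hat{\mathcal F}_k|^2\cos^2(\pi z/2)\,dz}{(\omega_0^2+4\sin^2(\pi z/2)-\varpi_k^2)^2+4\gamma^2\varpi_k^2}.
$$

For initial laws of relative entropy $O(n)$, it is proved in [12] that $\mathbb Ew^n_t\to\mathbb Wt$ and that $\mathbb E\pi^n_t$ converges to the solution of

$$
\partial_t\rho=\kappa\rho'',\qquad \rho(t,0)=T_-,\qquad \kappa\rho'(t,1)=\mathbb W.
$$

Primes denote derivatives in $u$. In the notation of [12], $\mathbb W=-J$.

### 2.2. Statements of the main results

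A *path* is a continuous map $t\mapsto(\pi_t,w_t)\in\mathcal M_+([0,1])\times\mathbb R$ with $w_0=0$. Let $\mathcal O_\eta$ be the event that $(\pi^n_t,w^n_t)$ is within $\eta$ of $(\pi_t,w_t)$ for all $t\le t_*$, measures being compared in the bounded Lipschitz distance.

A *test function* is a smooth $\varphi(t,u)$ with $\varphi(t,0)=0$. For a finite positive measure $\beta$ on $[0,t_*]$, which represents the temperature at the forced end, put

$$
\begin{aligned}
\mathcal L^t_\beta(\varphi)={}&\langle\pi_t,\varphi_t\rangle-\langle\pi_0,\varphi_0\rangle-\int_0^t\langle\pi_s,\partial_s\varphi+\kappa\varphi''\rangle ds\\
&-\kappa T_-\int_0^t\varphi'(s,0)ds+\kappa\int_0^t\varphi'(s,1)\beta(ds)-\int_0^t\varphi(s,1)dw_s .
\end{aligned}
$$

Integrals against $dw$ are defined by parts. If $\pi_t(du)dt=\rho\,du\,dt$ with $\rho\in L^2$, let

$$
I(\pi,w)=\inf_\beta\sup_{\varphi,G}\Big\{\mathcal L^{t_*}_\beta(\varphi)-\kappa\iint\rho^2\varphi'^2+\int G\,(dw-\mathbb W dt)-\mathbb W\int G^2d\beta\Big\}, \tag{2.1}
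$$

where $G(t)$ ranges over smooth functions. Otherwise let $I=+\infty$.

**Theorem 2.1.** *Suppose that no $\pi_t$ has an atom. Then, for every sequence of initial configurations,*

$$
\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log\mathbb P_n(\mathcal O_\eta)\le-I(\pi,w).
$$

**Definition 2.2.** A path is *regular* if $\pi_t=\rho(t,u)du$ with $\rho\in C([0,t_*];L^2)\cap L^2([0,t_*];H^1)$, and there are bounded measurable $b(t,u)$ and $g(t)$ such that, in the weak sense,

$$
\partial_t\rho=(\kappa\rho'-b\rho)',\qquad \rho(t,0)=T_-,\qquad(\kappa\rho'-b\rho)(t,1)=\dot w_t=\mathbb W+g(t)\rho(t,1).
$$

We take $b=0$ where $\rho=0$.

Every smooth positive $\rho$ with $\rho(t,0)=T_-$, together with any smooth $w$, is regular. For a regular path,

$$
\mathcal L_\beta^{t_*}(\varphi)=\iint b\rho\varphi'+\kappa\int\varphi'(t,1)\big(\beta(dt)-\rho(t,1)dt\big).
$$

Letting $\varphi'$ concentrate near $u=1$ shows that the supremum in (2.1) is infinite unless $\beta=\rho(t,1)dt$. Hence

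$$
I=\frac1{4\kappa}\iint b^2+\frac1{4\mathbb W}\int g^2\rho(t,1)\,dt, \tag{2.2}
$$

which is (1.1).

**Theorem 2.3.** *Suppose that $(\pi,w)$ is regular and that $\pi_0^n\to\pi_0$. Then*

$$
\lim_{\eta\to0}\liminf_{n\to\infty}\frac1n\log\mathbb P_n(\mathcal O_\eta)=\lim_{\eta\to0}\limsup_{n\to\infty}\frac1n\log\mathbb P_n(\mathcal O_\eta)=-I(\pi,w).
$$

**Remark 2.4.** When $b=g=0$ the proof uses no change of measure. It then shows that $(\pi^n,w^n)$ converges in probability, uniformly in time, to the solution described in Section 2.1, from any initial configurations with a square integrable limit profile.

**Corollary 2.5.** *Suppose that $\pi_0^n$ converges to the stationary profile $\rho_0(u)=T_-+\mathbb Wu/\kappa$. There is a constant $C$ such that, whenever $2\le s\le t_*$,*

$$
\liminf_{n\to\infty}\frac1n\log\mathbb P_n\Big(w^n_{t_*}\ge\mathbb Wt_*+\frac{s^2}{C\log s}\Big)\ge-Cs\log^2s .
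$$

*Proof.* For $t\le s$ take $\rho=\rho_0e^{\alpha(t)u}$, with $\alpha(t)=2\log(1+t)$, and $\mathsf j=\mathbb W+\int_0^u\partial_t\rho$. After time $s$ take $b=g=0$.

The excess work equals the energy gained by time $s$, which is at least $cs^2/\log s$. Since $\rho$ increases in $u$, we have $|\mathsf j-\kappa\rho'|\le C(1+\alpha)\rho$. Moreover $(\dot w-\mathbb W)^2/\rho(t,1)\le\dot\alpha^2\rho(t,1)\le C$. Now apply Theorem 2.3. ∎

Thus an excess work proportional to $t_*$ costs at most $t_*^{1/2+o(1)}$. The time independent profiles of the additivity principle [5] would give a cost proportional to $t_*$, so that principle fails for work above its mean.

## 3. Fluctuation-dissipation relations and local equilibrium

### 3.1. The energy

Let

$$
j_x=-\tfrac12r_{x+1}(p_x+p_{x+1})\quad(0\le x<n),\qquad \mathfrak F_x=p_x^2+r_xr_{x+1}-\omega_0^2q_x^2 .
$$

With $j_{-1}=j_n=0$, we have $\mathcal A\mathcal E_x=j_{x-1}-j_x$ and $\mathcal Aj_x=-\frac12(\mathfrak F_{x+1}-\mathfrak F_x)$. The flips and the bath together multiply $j_x$ by $-2\gamma$. This is the relation of [12, Section 4.2]. For

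$$
m_x=\frac1n\Big(\sum_{y>x}\mathcal E_y+\frac{j_x}{2\gamma}\Big),\qquad 0\le x<n,
$$

it gives

$$
dm_x=-\frac n{4\gamma}(\mathfrak F_{x+1}-\mathfrak F_x)dt+dw^n-\delta_{x,n-1}\frac{\sqrt n}{4\gamma}\mathcal F(n^2t)r_n\,dt+dM_x. \tag{3.1}
$$

The martingale $M_x$ jumps by $r_{x+1}p_y/(2\gamma n)$ at a flip of $p_y$, $y\in\{x,x+1\}$. In addition, $M_0$ has a Brownian part whose bracket has rate at most $C\mathcal E_0$.

For a test function put $\varphi_x=\varphi(t,x/n)$ and $M^\varphi=\sum_x\int(\varphi_{x+1}-\varphi_x)dM_x$. Summation by parts gives

$$
\begin{aligned}
M^\varphi_t={}&\langle\pi^n_t,\varphi_t\rangle-\langle\pi^n_0,\varphi_0\rangle-\int_0^t\langle\pi^n_s,\partial_s\varphi\rangle ds-\int_0^t\varphi(s,1)dw^n_s\\
&-\frac1{4\gamma}\int_0^t\Big[\frac1n\sum_x\varphi''(s,\tfrac xn)\mathfrak F_x+\varphi'(s,0)\mathfrak F_0-\varphi'(s,1)\mathfrak F_n\Big]ds+\text{remainder}.
\end{aligned}\tag{3.2}
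$$

The remainder is at most $Cn^{-1}\sup_s\pi^n_s([0,1])+Cn^{-1/2}\int_0^t(1+\mathcal E_0+\mathcal E_n)ds$. At a flip of $p_y$, the martingale $M^\varphi$ jumps by

$$
\frac{\varphi'(t,y/n)\,p_y\tilde r_y}{2\gamma n^2}+O(n^{-3}\mathcal E_y),\qquad \tilde r_y=r_y+r_{y+1}. \tag{3.3}
$$

### 3.2. The work

Let $v_k=(\omega_0^2-\Delta-\varpi_k^2-2i\gamma\varpi_k)^{-1}\delta_n$ and, in microscopic time $s$,

$$
\lambda(s)=-\sum_ki\varpi_k\hat{\mathcal F}_ke^{i\varpi_ks}v_k,\qquad \mu(s)=-\sum_k\hat{\mathcal F}_ke^{i\varpi_ks}(\omega_0^2-\Delta)v_k .
$$

The spectral parameter lies at distance at least $c(1+k^2)$ from the spectrum. Hence $|v_k(y)|\le C(1+k^2)^{-1}e^{-c(n-y)}$.

Substitution shows that $\Lambda=\sum_y(\lambda_yp_y+\mu_yq_y)$ satisfies

$$
(\partial_s+\mathcal G)\Lambda=-\mathcal Fp_n+n^{-1/2}\mathcal F\lambda_n .
$$

Denote averages over a period by a bar. Parseval's identity and the eigenfunction expansion of $\Delta$ give

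$$
\overline{\mathcal F\lambda_n}=2\gamma\sum_y\overline{\lambda_y^2}\longrightarrow\mathbb W. \tag{3.4}
$$

Therefore, as long as $\pi^n([0,1])$ stays bounded,

$$
w^n_t=\mathbb Wt+M^w_t+o(1) \tag{3.5}
$$

uniformly in $t$. The martingale $M^w$ jumps by $-2n^{-3/2}\lambda_yp_y$ at a flip of $p_y$. Apart from an exponentially small Brownian term, $n\langle M^w\rangle$ has rate

$$
\Sigma=4\gamma\sum_{y\ge1}\lambda_y(n^2t)^2p_y^2 .
$$

### 3.3. Local equilibrium

We use three infinite lattices: $\mathbb Z$, the half-line ending at the forced site, and the half-line starting at the bath site. On each of them, $\mathcal G_0$ is the generator with $\mathcal F=0$ and $T_-=0$, and $\nu$ is the Gibbs measure at temperature one.

Polynomials in $(q,p)$ are always local and homogeneous. We write $\|P\|$ for the sum of the moduli of the coefficients, and $P_x$ for the translate of $P$ by $x$.

**Proposition 3.1.** *Let $\eta>0$.*

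*(i) Let $P$ be quadratic and $\varpi\in\mathbb R$. Suppose that $\nu(P)=0$, or $\varpi\ne0$, or the lattice contains the bath site. Then $P=(\mathcal G_0+i\varpi)F+P'$ for quadratic $F,P'$ with $\|P'\|\le\eta$.*

*(ii) Let $P$ be quartic on $\mathbb Z$, with $\nu(P)=0$. Then $P=\mathcal G_0F+(F'_1-F'_0)+P'$ for quartic $F,F',P'$ with $\|P'\|\le\eta$.*

The proof is in the Appendix. We also need a few Gibbs averages. Put

$$
\hat{\mathcal E}_x=\mathcal E_x+\frac{j_{x-1}-j_x}{2\gamma},\qquad
\mathcal Q_x=\frac{\hat{\mathcal E}_x\mathfrak F_x}{2\gamma}-\frac{p_x^2(r_x^2+r_{x+1}^2)}{4\gamma}.
$$

On $\mathbb Z$ we have $\nu(q_0q_x)=D^{|x|+1}/(1-D^2)$. Wick's formula gives $\nu(\mathcal E_x\mathfrak F_x)=D+\nu(r_x^2)$, and

$$
\nu(\mathcal E_x)=1,\qquad\nu(\mathfrak F_x)=D,\qquad\nu(p_x^2\tilde r_x^2)=2D,\qquad\nu(\mathcal Q_x)=2\kappa. \tag{3.6}
$$

On the half-lines $\nu(\mathfrak F_x)=D$ for every $x$ as well, because $\nu(\mathcal Aj_x)=0$.

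## 4. Entropy and energy bounds

Fix $R>1$ and small $\epsilon,\delta_0>0$. Let $\tau$ be the first time at which

$$
\pi^n_t([0,1])+|w^n_t|\ge R\qquad\text{or}\qquad\pi^n_t(A)\ge\epsilon\ \text{ for some closed interval $A$ of length }\delta_0 .
$$

Put $\tau=t_*$ if there is no such time, and assume $\tau>0$. Up to time $\tau$ we have $\mathcal E_x\le\epsilon n$. In this section constants may depend on $R$ and $t_*$, but not on $\epsilon$, $\delta_0$ or $n$.

Let $\mathbb Q\ll\mathbb P_n$, and let $\sigma\le\sigma'\le\tau$ be stopping times. Write $\langle\!\langle F\rangle\!\rangle=\mathbb E_{\mathbb Q}\int_\sigma^{\sigma'}F\,dt$ and

$$
S=\langle\!\langle1\rangle\!\rangle,\qquad Z=\Big\langle\!\!\Big\langle\frac1n\sum_x\mathcal E_x^2\Big\rangle\!\!\Big\rangle,\qquad B=\max_x\langle\!\langle\mathcal E_x\rangle\!\rangle .
$$

These quantities are finite for each $n$. Let $K$ be a number such that

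$$
\mathbb E_{\mathbb Q}\big[M-\langle M\rangle\big]_\sigma^{\sigma'}\le nK
$$

for every $\mathbb P_n$-martingale $M$ with bounded bracket and jumps at most $1$. We use two choices of $K$.

* For any $\mathbb Q$ one can take $K=H(\mathbb Q|\mathbb P_n)/n$. This follows from the entropy inequality, since $e^{M-\langle M\rangle}$ is a supermartingale.
* If $\mathbb Q$ multiplies the flip rate at $x$ by a predictable factor $c_x\in[\frac12,\frac32]$, one can take $K=\gamma n\langle\!\langle\sum_x(c_x-1)^2\rangle\!\rangle$. This follows from $(c-1)a\le(c-1)^2+a^2$.

Suppose that $M$ has jumps at most $\alpha/n$ and that $n\,\mathbb E_{\mathbb Q}[\langle M\rangle]_\sigma^{\sigma'}\le V$. Applying the above to multiples of $M$ and optimizing, we get

$$
\big|\mathbb E_{\mathbb Q}[M]_\sigma^{\sigma'}\big|\le\alpha K+2\sqrt{KV}. \tag{4.1}
$$

In this section $o(1)$ denotes a quantity bounded by $\varepsilon_n(1+K+Z+B)$, where $\varepsilon_n\to0$ does not depend on $\mathbb Q$, $\sigma$ or $\sigma'$.

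**Lemma 4.1.** *Let $a$ be smooth and $\eta>0$. There is $C'$, depending on $a$, $P$ and $\eta$, with the following properties.*

*(i) If $P$ is quartic and $\nu(P)=0$, then*

$$
\Big|\Big\langle\!\!\Big\langle\frac1n\sum_xa(t,\tfrac xn)P_x\Big\rangle\!\!\Big\rangle\Big|\le\eta Z+C'\epsilon(K+Z+B)+o(1).
$$

*(ii) If $P$ is quadratic, then*

$$
|\langle\!\langle a(t)\tilde P\rangle\!\rangle|\le\eta(B+S)+C'\sqrt\epsilon\,(K+B)+o(1)
$$

*for each of the following $\tilde P$:*

* *$P_x$, where $\nu(P)=0$ on $\mathbb Z$, uniformly over $x$ at distance at least $C'$ from the ends;*
* *$P$ located at the forced end, where $\nu(P)=0$;*
* *$e^{i\varpi n^2t}P$ located at the forced end, where $\varpi\neq0$;*
* *$P-T_-\nu(P)$ located at the bath end.*

*Proof.* (i) Use Proposition 3.1(ii). A quartic monomial is bounded by a constant times the sum of $\mathcal E_y^2$ over its sites. So $P'$ contributes at most $\eta Z$ when $\|P'\|$ is small enough.

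The sites within the range of $F,F',P'$ from an end contribute at most $C'\epsilon B$, since $\mathcal E_y^2/n\le\epsilon\mathcal E_y$. Summation by parts bounds the term with $F'$ by $C'\epsilon B+o(1)$.

For the term $\mathcal G_0F$, apply Dynkin's formula to $n^{-3}\sum_xa(t,x/n)F_x$, summed over the remaining sites. This function is $O(1/n)$. Its martingale satisfies (4.1) with $\alpha=C'\epsilon^2$ and $V=C'\epsilon^2Z$.

(ii) Use Proposition 3.1(i) on the appropriate lattice, and apply Dynkin's formula to $n^{-2}a(t)e^{i\varpi n^2t}F$. This function is $O(1/n)$, and the force contributes $o(1)$. The martingale satisfies (4.1) with $\alpha=C'\epsilon$ and $V=C'(\epsilon+1/n)B$.

At the bath end, invariance of the Gibbs measure gives $\mathcal GF=\mathcal G_0F-T_-\nu(\mathcal G_0F)$. Hence $P-T_-\nu(P)=\mathcal GF+P'-T_-\nu(P')$, and the same argument applies. ∎

**Proposition 4.2.** *There are $\epsilon_*$ and $C$ such that, for $\epsilon\le\epsilon_*$ and $\delta\le\delta_0\le1/4$,*

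$$
Z+B\le C\big(S/\delta+\delta+\sqrt\epsilon\,K\big)+\varepsilon_n ,
$$

*where $\varepsilon_n\to0$ for fixed $\epsilon$ and $\delta$.*

*Proof. The bound on $Z$.* Extend $m$ to $\mathbb Z$ by even reflections about $-\frac12$ and $n-\frac12$. Let $\mathcal S$ be convolution with a smooth even probability kernel of radius $\delta n$. On $\{0,\dots,n-1\}$ it is a symmetric stochastic matrix with entries $O(1/(\delta n))$. Put

$$
h=(1-\mathcal S)m,\qquad \mathcal N=\frac1n\sum_xm_xh_x=\frac1{2n}\sum_{x,y}\mathcal S_{xy}(m_x-m_y)^2 .
$$

Then $|h_x|\le C\epsilon$ and $0\le\mathcal N\le C\epsilon\delta$. Moreover $\sum_xh_x=0$ and

$$
h_x-h_{x-1}=-\frac1n(\hat{\mathcal E}-\tilde{\mathcal S}\hat{\mathcal E})_x ,
$$

where $\tilde{\mathcal S}$ is the same convolution applied to the odd extension.

Apply Itô's formula to $\mathcal N$, using (3.1). The terms $dw^n$ cancel. After summation by parts, the Laplacian term is

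$$
-\frac1{2\gamma n}\sum_{x=1}^{n-1}(\hat{\mathcal E}-\tilde{\mathcal S}\hat{\mathcal E})_x\mathfrak F_x+\frac{h_0\mathfrak F_0-h_{n-1}\mathfrak F_n}{2\gamma}.
$$

The Itô correction is $\frac1{4\gamma n}\sum_{x\ge1}p_x^2(r_x^2+r_{x+1}^2)$. The entries of $\mathcal S$ in that correction, the bath and the force contribute $o(1)$. The martingale satisfies (4.1) with $\alpha=C\epsilon^2$ and $V=C\epsilon^2(Z+B/n)$. Therefore

$$
\Big\langle\!\!\Big\langle\frac1n\sum_x\mathcal Q_x\Big\rangle\!\!\Big\rangle\le\Big\langle\!\!\Big\langle\frac1{2\gamma n}\sum_x\mathfrak F_x(\tilde{\mathcal S}\hat{\mathcal E})_x\Big\rangle\!\!\Big\rangle+C\epsilon(\delta+K+Z+B)+o(1). \tag{4.2}
$$

The first term on the right is at most $C\epsilon S/\delta$. Apply Lemma 4.1(i) to $\mathcal Q-2\kappa\mathcal E^2/\nu(\mathcal E^2)$, with a fixed small $\eta$. For $\epsilon$ small enough we obtain

$$
Z\le C\epsilon\,(S/\delta+\delta+K+B)+o(1). \tag{4.3}
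$$

*The bound on $B$.* Let $x\le n/2$ and $L=\lfloor\delta n\rfloor$. The case $x>n/2$ is symmetric. The process

$$
\frac1n\sum_{y=x}^{x+L-1}\Big(1-\frac{y-x}L\Big)(m_y-w^n)
$$

is bounded by $C\delta$. By (3.1), its drift is $\frac1{4\gamma}\big(\mathfrak F_x-\frac1L\sum_{y=x+1}^{x+L}\mathfrak F_y\big)$, up to a force term contributing $o(1)$. Its martingale satisfies (4.1) with $\alpha=C\epsilon$ and $V=C(Z+B/n)$. Thus

$$
\langle\!\langle\mathfrak F_x\rangle\!\rangle\le C\big(S/\delta+\delta+\sqrt\epsilon K+Z/\sqrt\epsilon\big)+o(1).
$$

Apply Lemma 4.1(ii), with $\eta=1/4$, to $\mathcal E_x-\nu(\mathcal E_x)\mathfrak F_x/D$. Here $\nu$ is the Gibbs measure of $\mathbb Z$ for bulk sites, and that of the half-line for the finitely many sites near an end. In all cases $0<\nu(\mathcal E_x)\le C$.

For small $\epsilon$ this bounds $B$ by the right side of the last display, with a larger $C$. Inserting (4.3) and absorbing the multiples of $Z$ and $B$ completes the proof. ∎

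## 5. Proof of Theorem 2.1

Call the limit in the theorem $-K_*$. We may assume $K_*<\infty$. Choose a subsequence and $\eta_n\to0$ with $\frac1n\log\mathbb P_n(\mathcal O_{\eta_n})\to-K_*$. Let $\mathbb Q_n=\mathbb P_n(\cdot\,|\,\mathcal O_{\eta_n})$, so that $H(\mathbb Q_n|\mathbb P_n)/n\to K_*$.

The path is continuous and has no atoms. Hence, for a suitable $R$ and every $\epsilon>0$, there is $\delta_0$ such that $\tau=t_*$ holds $\mathbb Q_n$-almost surely for large $n$.

Take $\sigma=0$ and $\sigma'=t_*$. Proposition 4.2 with $\epsilon=\epsilon_*$ shows that $Z$ and $B$ are bounded. Since $\epsilon$ can now be arbitrarily small, all the left sides in Lemma 4.1 tend to zero.

### 5.1. Quadratic observables

Along a further subsequence, $\mathbb E_{\mathbb Q_n}p_n^2\,dt$ converges weakly to a measure $\beta$. For continuous $a$, Lemma 4.1(ii) gives

$$
\begin{gathered}
\Big\langle\!\!\Big\langle\frac1n\sum_xa\,\mathfrak F_x\Big\rangle\!\!\Big\rangle\to D\int\langle\pi_t,a\rangle dt,\qquad
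\langle\!\langle a\mathfrak F_0\rangle\!\rangle\to DT_-\int a\,dt,\\
\langle\!\langle a\mathfrak F_n\rangle\!\rangle\to D\int a\,d\beta,\qquad\langle\!\langle a\Sigma\rangle\!\rangle\to2\mathbb W\int a\,d\beta .
\end{gathered}\tag{5.1}
$$

For the last limit, expand $\lambda_y^2$ in its Fourier series, which is summable in both variables uniformly in $n$. The oscillating modes vanish in the limit. In the constant mode, replace $p_y^2$ by $p_n^2$ and use (3.4).

### 5.2. Quartic observables

Let $U$ be quartic with $\nu(U)=1$, and set $\mathcal U_n(a)=\langle\!\langle\frac1n\sum_xa(t,x/n)U_x\rangle\!\rangle$. By Lemma 4.1(i), the limit points of $\mathcal U_n(a)$ do not depend on the choice of $U$.

Take $U=v^2/\nu(v^2)$, where $v$ is the average of $\mathcal E$ over a block. As the block grows, $\nu(v^2)\to1$. Using $v^2\ge2\psi v-\psi^2$ with arbitrary continuous $\psi$, we find that $\pi$ has a density $\rho\in L^2$ and that

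$$
\liminf\mathcal U_n(a)\ge\iint a\rho^2\qquad\text{for continuous }a\ge0. \tag{5.2}
$$

Now pass to the limit in (4.2). The function $\tilde{\mathcal S}\hat{\mathcal E}$ converges uniformly to the corresponding convolution $\tilde{\mathcal S}\pi$, which is continuous and has $L^2$ norm at most $\|\rho\|_2$. By (3.6) and (5.1),

$$
2\kappa\limsup\mathcal U_n(1)\le2\kappa\iint\rho^2+C\epsilon .
$$

Let $\epsilon\to0$, and apply (5.2) to both $a$ and $\|a\|_\infty-a$. This yields

$$
\mathcal U_n(a)\to\iint a\rho^2. \tag{5.3}
$$

### 5.3. Conclusion

Let $M=M^\varphi+\int G\,dM^w$, stopped at $\tau$. The jumps of $nM$ are $O(\sqrt\epsilon)$. So the exponential martingale and the entropy inequality give

$$
\mathbb E_{\mathbb Q_n}M_{t_*}-(1+C\sqrt\epsilon)\,\frac n2\,\mathbb E_{\mathbb Q_n}\langle M\rangle_{t_*}\le\frac1nH(\mathbb Q_n|\mathbb P_n).
$$

By (3.2), (3.5) and (5.1), the first term tends to $\mathcal L_\beta^{t_*}(\varphi)+\int G(dw-\mathbb Wdt)$.

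The contribution of the cross bracket of $M^\varphi$ and $M^w$ to the second term is at most $C\sqrt\epsilon\,B$. By (3.3), (3.6), (5.1) and (5.3), the remaining part of $\frac n2\mathbb E_{\mathbb Q_n}\langle M\rangle_{t_*}$ tends to

$$
\kappa\iint\rho^2\varphi'^2+\mathbb W\int G^2d\beta .
$$

Let $\epsilon\to0$ and take the supremum over $\varphi$ and $G$. We obtain $I\le K_*$. ∎

## 6. Proof of Theorem 2.3

Only the lower bound remains. We perturb the flip rates so that the macroscopic equation stays linear.

### 6.1. The change of measure

Fix $\eta>0$, and denote the fields of Definition 2.2 by $b_*$ and $g_*$. Approximate them boundedly and almost everywhere by smooth $b$ and $g$, with $b=0$ near $u=0$ and $u=1$.

For $\epsilon_0>0$ and measurable $\vartheta(t,u)\in[0,1]$, let $\tilde\rho\in C_tL^2\cap L^2_tH^1$ solve

$$
\partial_t\tilde\rho=(\kappa\tilde\rho'-b\tilde\rho+\epsilon_0b\vartheta)',\qquad\tilde\rho(t,0)=T_-,\qquad\kappa\tilde\rho'(t,1)=\mathbb W+g\tilde\rho(t,1), \tag{6.1}
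$$

with initial value $\rho(0,\cdot)$. Put $\tilde w_t=\mathbb Wt+\int_0^tg\tilde\rho(s,1)ds$. The standard energy estimate gives

$$
\sup_t\|\tilde\rho-\rho\|_{L^2_u}+\|(\tilde\rho-\rho)(\cdot,1)\|_{L^2_t}\le C\big(\epsilon_0+\|(b-b_*)\rho\|_2+\|(g-g_*)\rho(\cdot,1)\|_2\big).
$$

We can therefore fix $b$, $g$ and $\epsilon_0$ so that, for every $\vartheta$, the path $(\tilde\rho,\tilde w)$ is within $\eta/2$ of $(\pi,w)$ and

$$
\frac1{4\kappa}\iint b^2+\frac1{4\mathbb W}\int g^2\tilde\rho(t,1)\,dt\le I+\eta. \tag{6.2}
$$

All these $\tilde\rho$ give mass at most $C_0\sqrt\delta$ to intervals of length $\delta$. Choose $R$ larger than twice the bound on $\int\tilde\rho\,du+|\tilde w|$. We choose $\epsilon$ below, and then $\delta_0$ with $C_0\sqrt{\delta_0}<\epsilon/4$.

For $1\le\ell\le\log n$, let $\bar{\mathcal E}_x=\sum_{y=1}^{n-1}\chi_{x-y}\mathcal E_y$, where $\chi$ is the probability kernel on $\mathbb Z$ proportional to $e^{-|z|/\ell}$. Let $\mathbb Q_n$ multiply the flip rate at $x$, until time $\tau$, by

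$$
c_x=1+\frac{b(t,x/n)\,p_x\tilde r_x}{nD(\bar{\mathcal E}_x+\epsilon_0)}-\frac{g(t)\lambda_xp_x}{\mathbb W\sqrt n}\,\mathbf 1_{\{x>n-\sqrt n\}}. \tag{6.3}
$$

The bulk term is $O(\ell/n)$. The boundary term is $O\big(e^{-c(n-x)}\sqrt{\mathcal E_x/n}\big)$. So $c_x\in[\frac12,\frac32]$ for small $\epsilon$ and large $n$.

On every stochastic interval we have $K\le C(\epsilon_0^{-2}Z+B)$. Fix $\epsilon$ so small that this term is absorbed in Proposition 4.2. Then, uniformly in $\ell$,

$$
Z+B\le C(S/\delta+\delta)+\varepsilon_n\qquad\text{for every }\delta\le\delta_0. \tag{6.4}
$$

In particular, $Z$ and $B$ are bounded on $[0,\tau]$.

### 6.2. Local equilibrium under $\mathbb Q_n$

Write $U\approx V$ if $\sup_{t\le\tau}|\int_0^t(U-V)ds|\to0$ in $\mathbb Q_n$-probability.

Each of $M^\varphi$, $M^w$ and the martingales in the proof of Lemma 4.1 is the sum of a $\mathbb Q_n$-martingale and a drift. By (6.4), these $\mathbb Q_n$-martingales have mean bracket $O(1/n)$, so they vanish uniformly by Doob's inequality. The drift is $\gamma n^2\sum_x(c_x-1)$ times the jump at $x$.

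In the proof of Lemma 4.1(ii) this drift vanishes at the bath end, and it is negligible after averaging over $x$. Hence

$$
\mathfrak F_0\approx DT_-,\qquad\frac1n\sum_xa\,\mathfrak F_x\approx D\langle\pi^n,a\rangle. \tag{6.5}
$$

Next let $a$ be smooth and vanish near $u=0$ and $u=1$. For $i\in\{1,2\}$ put $a_x=a(t,x/n)(\bar{\mathcal E}_x+\epsilon_0)^{-i}$. These coefficients are bounded and invariant under flips. Since $\mathcal A\mathcal E_y=j_{y-1}-j_y$, they satisfy

$$
|a_{x+1}-a_x|+|\mathcal Ga_x|\le C/\ell
$$

for large $n$. So the proof of Lemma 4.1(i) applies to them, with an additional error $C'Z/\ell$. It has no terms from the ends, and the drift of its martingale contributes $O(\ell Z/n)$.

Let $v_x$ be the average of $\mathcal E_y$ over $|y-x|\le\ell'$. Correlations under $\nu$ decay exponentially, so

$$
\nu(v^2)=1+O(1/\ell'),\qquad\nu\big((v-\bar{\mathcal E})^2\big)=O(1/\ell'+1/\ell).
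$$

We use the argument of Lemma 4.1(i) twice.

* With the coefficients $a_x$, it replaces $p_x^2\tilde r_x^2$ by $2Dv_x^2/\nu(v^2)$. The error vanishes as $n\to\infty$ and then $\ell\to\infty$.
* With deterministic coefficients and $\ell$ fixed, it compares $(v_x-\bar{\mathcal E}_x)^2$ with a multiple of $\mathcal E_x^2$. Here the tail of $\chi$ is cut off at an arbitrarily small cost in $\|\cdot\|$. This bounds $\limsup_n\langle\!\langle\frac1n\sum_x(v_x-\bar{\mathcal E}_x)^2\rangle\!\rangle$, summed over the support of $a$, by $C(1/\ell'+1/\ell)$.

The Cauchy–Schwarz inequality now replaces $v_x^2$ by $\bar{\mathcal E}_x^2$. Let $n$, $\ell$ and $\ell'$ tend to infinity in this order. By a diagonal argument we may choose $\ell=\ell_n\to\infty$ so that

$$
\frac1n\sum_xa_x\,p_x^2\tilde r_x^2\approx\frac{2D}n\sum_xa_x\bar{\mathcal E}_x^2. \tag{6.6}
$$

By (3.3) and (6.6), the drift of $M^\varphi$ due to the bulk term of (6.3) is

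$$
\approx\frac1n\sum_xb\varphi'\,(\bar{\mathcal E}_x-\epsilon_0\vartheta_x^n),\qquad\vartheta^n_x=\frac{\bar{\mathcal E}_x}{\bar{\mathcal E}_x+\epsilon_0}. \tag{6.7}
$$

The drift due to the boundary term is at most

$$
C\sum_ye^{-c(n-y)}\big(|\varphi'(t,y/n)|+1/n\big)\,\mathcal E_y\sqrt{\mathcal E_y/n}. \tag{6.8}
$$

This is negligible when $\varphi'(t,1)=0$. Finally, the drift of $M^w$ is $\approx g\Sigma/(2\mathbb W)$.

### 6.3. Compactness

By (6.4) and Aldous' criterion, the processes $\int_0^{t\wedge\tau}\sum_ye^{-c(n-y)}\mathcal E_y\,ds$ are tight, with continuous limits. The same is then true of $w^n_{t\wedge\tau}$ and of $\int_0^{t\wedge\tau}p_n^2\,ds$.

By (3.2), (6.5) and (6.7), it is also true of $\langle\pi^n_{t\wedge\tau},\varphi\rangle$ when $\varphi(0)=\varphi'(1)=0$. These functions determine measures on $(0,1]$.

Take a subsequence along which these processes converge in law, jointly with $\tau$ and, weakly, with $\vartheta^n$. Denote the limits by $\hat w,\beta,\hat\pi,\hat\tau,\vartheta$. The bound on $Z$ shows that $\hat\pi$ has a density $\hat\rho\in L^2((0,\hat\tau)\times(0,1))$. The bound on $B$ shows that no time integrated mass is lost at $u=0$.

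Consequently, for $t\le\hat\tau$, the limit path satisfies

$$
\mathcal L^t_\beta(\varphi)=\int_0^t\!\!\int_0^1b\,(\hat\rho-\epsilon_0\vartheta)\,\varphi'\,du\,ds \tag{6.9}
$$

for all test functions with $\varphi'(s,1)=0$.

In terms of $J(t,u)=\hat\pi_t((u,1])-\hat w_t$, equation (6.9) is the weak form of

$$
\partial_tJ=\kappa J''+b(\hat\rho-\epsilon_0\vartheta),\qquad J'(t,0)=-T_-,\qquad J(t,1)=-\hat w_t .
$$

This problem has a unique solution, as one sees by testing against eigenfunctions. The solution is the sum of a caloric function with continuous compatible data and a Duhamel term with source in $L^2$. It is therefore continuous up to the boundary.

So $\hat\pi_t$ has no atom in $(0,1]$. It follows that

$$
\sup_{t\le\tau}\max_{y\ge n/2}\mathcal E_y/n\to0\quad\text{in probability}. \tag{6.10}
$$

### 6.4. Limit identification

By (6.10), the quantity (6.8) is negligible for every $\varphi$. So are the drifts in the proof of Lemma 4.1(ii) at the forced end. As in (5.1), we obtain $\mathfrak F_n\approx Dp_n^2$ and $\Sigma\approx2\mathbb Wp_n^2$. Hence (6.9) holds for all test functions, and

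$$
\hat w_t=\mathbb Wt+\int_0^tg\,d\beta .
$$

The solution of (6.1) satisfies the same relations, with $\tilde\rho(s,1)ds$ in place of $\beta$. Subtract the two, and test with the solution of

$$
\partial_s\varphi+\kappa\varphi''+b\varphi'=0,\qquad\varphi(s,0)=0,\qquad\kappa\varphi'(s,1)=g(s)\varphi(s,1),\qquad s\le t,
$$

with arbitrary terminal value in $C_c^\infty(0,1)$. This solution is smooth [14, Ch. IV], and its boundary condition cancels the terms containing $\beta$. We get $\hat\pi_t=\tilde\rho(t,u)du$ for all $t\le\hat\tau$.

Testing next with $\varphi(s,1)=0$ gives $\beta=\tilde\rho(s,1)ds$. Thus $\hat w=\tilde w$ on $[0,\hat\tau]$.

### 6.5. No energy accumulates at the bath

Let $\delta$ be so small that $b=0$ on $[0,2\delta]$. Let $X'$ be the unforced chain on $\{0,\dots,\lfloor2\delta n\rfloor\}$. Start it from an independent Gibbs configuration at temperature $T_-$, and drive it by the same flips and bath noise as our chain $X$. Under $\mathbb Q_n$ the process $X'$ is stationary.

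Its energy $\mathcal H'$ satisfies $\mathcal Ge^{\mathcal H'/2T_-}\le\gamma e^{\mathcal H'/2T_-}$ and $\mathbb Ee^{\mathcal H'/2T_-}\le2^{2\delta n+1}$. The maximal inequality on each unit interval of microscopic time then gives $\sup_{t\le t_*}\mathcal H'\le C\delta n$, with probability tending to one.

The difference $Y=X-X'$ evolves with friction but without bath noise at site $0$. Take a smooth $\psi$ with values in $[0,1]$, equal to $1$ on $[0,\delta]$ and supported in $[0,3\delta/2]$. Evaluate on $Y$ the function

$$
\frac1n\sum_x\Big(\psi_x\mathcal E_x+\frac{\psi_{x+1}-\psi_x}{2\gamma}\,j_x\Big).
$$

The friction term is nonpositive, so by Section 3.1 the drift is at most a constant $C_\delta$. The martingale vanishes in the limit, by the bound on $Z$ and the stationarity of $X'$. Returning to $X$, we find that with probability tending to one,

$$
\pi^n_t([0,\delta])\le4\pi^n_s([0,2\delta])+C\delta+C_\delta(t-s)\qquad\text{for all }s\le t\le\tau. \tag{6.11}
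$$

Since $B$ is bounded, $\mathbb E_{\mathbb Q_n}\int_0^\tau\pi^n_s([0,\delta'])ds\le C(\delta'+1/n)$. Choose $\delta'$ small. Then, with probability close to one, every $t\le\tau$ is preceded within time $\delta/C_\delta$ either by $s=0$ or by a time $s$ with $\pi_s^n([0,\delta'])\le\delta$.

By Section 6.4, $\pi^n_s([\delta',2\delta])\le C\sqrt\delta$ with probability tending to one. So (6.11) gives

$$
\sup_{t\le\tau}\pi^n_t([0,\delta])\le C\sqrt\delta
$$

with probability tending to one.

### 6.6. Conclusion

We have shown that, up to time $\tau$, the process $(\pi^n,w^n)$ is uniformly close to one of the paths $(\tilde\rho,\tilde w)$. By the choice of $R$ and $\delta_0$, neither threshold defining $\tau$ is then attained. Hence

$$
\mathbb Q_n(\tau=t_*)\to1,\qquad\mathbb Q_n(\mathcal O_\eta)\to1 .
$$

Up to a $\mathbb Q_n$-martingale of variance $O(1/n)$,

$$
\frac1n\log\frac{d\mathbb Q_n}{d\mathbb P_n}=\gamma n\int_0^\tau\sum_x(c_x\log c_x-c_x+1)\,dt .
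$$

By (6.10), $c_x\to1$ uniformly in probability. The integrand, including the factor $\gamma n$, is therefore

$$
\approx\frac\gamma{2D^2n}\sum_x\frac{b^2p_x^2\tilde r_x^2}{(\bar{\mathcal E}_x+\epsilon_0)^2}+\frac{g^2\Sigma}{8\mathbb W^2}
\;\approx\;\frac1{4\kappa n}\sum_xb^2(\vartheta_x^n)^2+\frac{g^2p_n^2}{4\mathbb W},
$$

where we used (6.6) with $i=2$.

By (6.2), we have $d\mathbb Q_n/d\mathbb P_n\le e^{n(I+2\eta)}$ with $\mathbb Q_n$-probability tending to one. Thus

$$
\mathbb P_n(\mathcal O_\eta)\ge(1-o(1))\,e^{-n(I+2\eta)},
$$

and the theorem follows. ∎

## Appendix A. Proof of local equilibrium

The completion under $\|\cdot\|$ of the polynomials of degree $d$ is an $\ell^1$ space. By the Hahn–Banach theorem, Proposition 3.1 follows from the next statement.

**Lemma A.1.** *Let $\mathcal T$ be a linear functional on polynomials of degree $d$ that is bounded on monomials and vanishes on the range of $\mathcal G_0+i\varpi$. Assume either that $d=2$, or that $d=4$, $\varpi=0$ and $\mathcal T$ is translation invariant on $\mathbb Z$. Then $\mathcal T=c\,\nu$ for some constant $c$. If $\varpi\ne0$, or if the lattice contains the bath site, then $c=0$.*

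*Proof. Step 1: an energy inequality.* Let $\xi_i$ run over the variables $p_x$, $\omega_0q_x$ and $r_x$. Then $\mathcal A\xi_i=\sum_jA_{ij}\xi_j$, where $A$ is real, antisymmetric and of finite range. The bounded array $\mathcal T_{\mathbf i}=\mathcal T(\xi_{i_1}\cdots\xi_{i_d})$ satisfies

$$
(\mathbf A+i\varpi)\mathcal T=\mathbf d\,\mathcal T .
$$

Here $\mathbf A$ is the sum of the actions of $A$ on the $d$ indices. The multiplier $\mathbf d_{\mathbf i}$ is $2\gamma$ times the number of flipped sites whose momentum occurs an odd number of times in $\mathbf i$. If the bath site is present, we add $2\gamma$ times the multiplicity of $p_0$.

An index with $\mathbf d_{\mathbf i}=0$ contains an even number of momenta, and $\mathbf A$ changes that number by one. So $\mathbf A$ never connects two such indices.

For $d=4$ we sum over indices modulo translations. Their positions then form a subset of $\mathbb Z^2$ when $d=2$, and a copy of $\mathbb Z^3$ when $d=4$. For a finitely supported function $\zeta\ge0$ of the position, antisymmetry gives

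$$
\sum_{\mathbf i}\zeta_{\mathbf i}^2\mathbf d_{\mathbf i}|\mathcal T_{\mathbf i}|^2=\frac12\sum_{\mathbf i,\mathbf i'}(\zeta_{\mathbf i}^2-\zeta_{\mathbf i'}^2)\,\mathbf A_{\mathbf i\mathbf i'}\operatorname{Re}\big(\overline{\mathcal T_{\mathbf i}}\mathcal T_{\mathbf i'}\big).
$$

In each nonzero term on the right, at least one index has $\mathbf d\ge2\gamma$. By the Cauchy–Schwarz inequality,

$$
\sum\zeta^2\,\mathbf d\,|\mathcal T|^2\le C\sum|\nabla\zeta|^2|\mathcal T|^2. \tag{A.1}
$$

*Step 2: growth.* We claim that the sum of $|\mathcal T|^2$ over a ball of radius $L$ is $O(L^2)$. For $d=2$ this follows from boundedness.

Let $d=4$. With a linear cutoff, (A.1) shows that the entries with $\mathbf d>0$ contribute $O(L)$. An entry with $\mathbf d=0$ that contains a momentum has two equal positions, and there are $O(L^2)$ such entries in the ball. So the entries containing a momentum contribute $O(L^2)$.

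The relation $\mathcal T(\mathcal G_0(p_xq_yq_zq_{z'}))=0$ expresses $\mathcal T(f_xq_yq_zq_{z'})$ through four such entries at the same positions. The kernel of $(\omega_0^2-\Delta)^{-1}$ decays exponentially, so the same bound holds for $\mathcal T(q_xq_yq_zq_{z'})$. The entries involving $r$ are differences of these. This proves the claim.

*Step 3: invariance under flips.* Take $\zeta=(1-\log_+|\cdot|/\log L)_+$ in (A.1). By Step 2 the right side is $O(1/\log L)$. Letting $L\to\infty$ gives $\mathbf d\,\mathcal T=0$.

Thus $\mathcal T$ is invariant under every $R_x$, and $\mathcal T(\mathcal AF)=-i\varpi\mathcal T(F)$ for all $F$. At the bath site we also get $\mathcal T(p_0^2)=0$.

Now $\mathcal T$ vanishes on polynomials odd in $p$, and $\mathcal A$ maps even polynomials to odd ones. Hence $\mathcal T=0$ if $\varpi\ne0$.

*Step 4: identification.* Let $\varpi=0$. The linear vector fields whose range is annihilated by $\mathcal T$ form a Lie algebra. It contains

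$$
D_x=\tfrac12(\mathcal A-R_x\mathcal AR_x)=p_x\partial_{q_x}-f_x\partial_{p_x},\qquad[D_x,D_{x+1}]=p_x\partial_{p_{x+1}}-p_{x+1}\partial_{p_x}.
$$

It therefore contains all the rotations $O_{zx}=p_z\partial_{p_x}-p_x\partial_{p_z}$, and also

$$
[O_{zx},D_x]=p_z\partial_{q_x}-f_x\partial_{p_z},\qquad z\ne x .
$$

By rotation invariance, $\mathcal T=c\nu$ on polynomials in $p$ alone. The functional $\mathcal T'=\mathcal T-c\nu$ has the same invariances. We show that it vanishes, by induction on the degree in $q$.

Let $F$ be a monomial of degree $d-1$, and choose $z\ne x$ so that $p_z$ does not occur in $F$. Applying $[O_{zx},D_x]$ to $p_zF$ gives

$$
\mathcal T'(f_xF)=\mathcal T'(p_z^2\,\partial_{q_x}F),
$$

and the right side is zero by the induction hypothesis. So the bounded sequence $x\mapsto\mathcal T'(q_xF)$ is annihilated by $\omega_0^2-\Delta$, and hence it vanishes.

This proves $\mathcal T=c\nu$. If the bath site is present, then $c=\mathcal T(p_0^2)=0$. ∎
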